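\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dl}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\Wo}[1]{\overset{\circ}{W}{}^1_{#1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Elliptic equations with a weak Morrey drift:\\ a short proof by Lipschitz comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chernobai and Shilkin proved that the Dirichlet problem for $-\Delta u+b\cdot\nabla u=-\Div f$, with $b$ in a critical weak Morrey space and $\Div b\le0$, is uniquely solvable in $W^1_p$ for some $p>2$, and that the solution is H\"older continuous up to the boundary if $f\in L_q$, $q>n$. We deduce both results from a single inequality which compares the solution with a Lipschitz function. The proof is self-contained. It uses no Fefferman-type inequality, no Gehring lemma and no De Giorgi or Moser iteration.
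\end{abstract}

\section{Introduction and Main Results}

Let $\Om$ be a bounded Lipschitz domain in $\R^n$, $n\ge3$. Given vector fields $b$ and $f$ on $\Om$, we look for a scalar function $u$ such that
\begin{equation}\label{Equation}
-\Delta u+b\cdot\nabla u=-\Div f\quad\text{in }\Om,\qquad u|_{\partial\Om}=0.
\end{equation}
Two conditions are imposed on the drift. The first one restricts its size:
\begin{equation}\label{Morrey}
\|b\|_{L^{2,n-2}_w(\Om)}:=\sup_{x\in\Om}\ \sup_{R<\diam\Om}R^{-\frac{n-2}2}\,\|b\|_{L_{2,w}(\Om\cap B_R(x))}<\infty,
\end{equation}
where $\|b\|_{L_{2,w}(A)}:=\sup_{t>0}t\,|\{x\in A:|b(x)|>t\}|^{1/2}$. The second one is the sign condition $\Div b\le0$, that is,
\begin{equation}\label{Sign}
\int_\Om b\cdot\nabla\varphi\,dx\ge0\qquad\text{for all }0\le\varphi\in C_0^\infty(\Om).
\end{equation}
The model case is $n=3$ and $b=-\alpha x'/|x'|^2$, where $x'=(x_1,x_2,0)$ and $\alpha>0$. This field is not square integrable near the $x_3$-axis, and its divergence is a measure carried by that axis. In general \eqref{Morrey} gives $b\in L_r(\Om)$ only for $r<2$, so solutions are sought in a class smaller than the energy space.

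\begin{definition}
Let $p>2$, $p'=\frac p{p-1}$, $b\in L_{p'}(\Om)$ and $f\in L_1(\Om)$. A $p$-weak solution of \eqref{Equation} is a function $u\in\Wo p(\Om)$ such that
\begin{equation}\label{Identity}
\int_\Om\big(\nabla u\cdot\nabla\eta+\eta\,b\cdot\nabla u\big)\,dx=\int_\Om f\cdot\nabla\eta\,dx\qquad\text{for all }\eta\in C_0^\infty(\Om).
\end{equation}
\end{definition}

We give a new proof of the two main theorems of Chernobai and Shilkin \cite{CS}.

\begin{theorem}\label{Theorem_1}
Let $\Om\subset\R^n$, $n\ge3$, be a bounded Lipschitz domain and let \eqref{Morrey}, \eqref{Sign} hold. There are $p>2$ and $c>0$, depending only on $n$, $\|b\|_{L^{2,n-2}_w(\Om)}$ and the Lipschitz character of $\Om$, such that for every $f\in L_p(\Om)$ the problem \eqref{Equation} has exactly one $p$-weak solution $u$, and
\begin{equation}\label{Main_Estimate}
\|u\|_{W^1_p(\Om)}\le c\,\|f\|_{L_p(\Om)}.
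\end{equation}
\end{theorem}

\begin{theorem}\label{Theorem_2}
Let $\Om$ and $b$ be as in Theorem \ref{Theorem_1} and let $q>n$. There are $\mu\in(0,1)$ and $c>0$, depending only on $n$, $q$, $\|b\|_{L^{2,n-2}_w(\Om)}$ and the Lipschitz character of $\Om$, such that for any $p>2$ and $f\in L_q(\Om)$ every $p$-weak solution of \eqref{Equation} belongs to $C^\mu(\bar\Om)$, and
\begin{equation}\label{Holder_Estimate}
\|u\|_{C^\mu(\bar\Om)}\le c\,\|f\|_{L_q(\Om)}.
\end{equation}
\end{theorem}

The Lipschitz character includes the size of $\Om$; dilations show that this is necessary even for $b=0$. In fact the domain enters the constants only through $|\Om|$ and the number $\dl$ in \eqref{Density} below.

Let us recall the closest results. For drifts in $L_{n,w}$ with a sign-definite divergence, solvability and higher integrability were studied in \cite{KT}, \cite{Kwon}. Nazarov and Ural'tseva \cite{NU} obtained H\"older estimates under \eqref{Sign} for $b$ in the Morrey space $L^{r,n-r}$ with $r>n/2$. Divergence-free drifts in $BMO^{-1}$ are treated in \cite{FV}, \cite{SSSZ}. Kinzebulatov and Vafadar \cite{KV} proved interior higher integrability and H\"older continuity for the multiplicatively form-bounded drifts introduced by Semenov \cite{Sem}. They obtain Caccioppoli's inequality by an iteration and then use Gehring's lemma and the methods of De Giorgi and Moser. They assume that $\Div b$ is a form-bounded function, which excludes the model drift. The boundary theory of Mayboroda and Pacati \cite{MP} requires $b\in L_{2,loc}$ and excludes it as well.

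The proof in \cite{CS} localizes the equation by cut-off functions and controls the resulting drift terms by the Fefferman--Chiarenza--Frasca inequality. Theorem \ref{Theorem_1} is then obtained from reverse H\"older inequalities, Gehring's lemma, an exhaustion of $\Om$ by smooth uniformly Lipschitz domains, and interpolation in Lorentz spaces. For Theorem \ref{Theorem_2} a theory of modified De Giorgi classes is developed.

Instead of multiplying $u$ by a cut-off function, we subtract a Lipschitz function from it. If $z=u-\psi$ vanishes on the boundary and $|\nabla\psi|\le\la$, then
$$
\int_\Om z\,b\cdot\nabla u\,dx=\frac12\int_\Om b\cdot\nabla z^2\,dx+\int_\Om z\,b\cdot\nabla\psi\,dx\ \ge\ -\la\int_\Om|b||z|\,dx.
$$
The error is now linear in $z$, and an elementary trace inequality bounds it by $c\la\|\nabla z\|_{L_1}$. So the drift costs no more than a bounded addition to $f$. The resulting estimate, Proposition \ref{Comparison}, is the only information we extract from the equation. The rest is a choice of $\psi$. Constants give uniqueness and boundedness, the Lipschitz truncation of $u$ gives \eqref{Main_Estimate}, and cones give \eqref{Holder_Estimate}, in the interior and at the boundary at once.

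What we believe to be new is this reduction. The devices combined with it are known, and we reprove them in the form needed. The trace inequality is due to Maz'ya \cite[\S1.4]{Maz} and Meyers--Ziemer \cite{MZ}; applied to $\varphi^2$ it yields the size condition of \cite{Sem}, \cite{KV}. Lipschitz truncation goes back to Acerbi and Fusco \cite{AF}. Testing with it and integrating over the levels is the method of Lewis \cite{Lewis}; see Schiffer \cite{Sch1}, \cite{Sch2} for recent proofs of higher integrability by truncation. The differential inequality in Proposition \ref{Maximum} is from \cite[Ch.~II, \S5]{LU}. Proposition \ref{Oscillation} follows De Giorgi's two-step scheme \cite{DG} and uses Moser's logarithm \cite{Moser}, cf.\ \cite{KL}. Its second step imitates the barrier proof of the growth lemma for non-divergence equations \cite{KS}. For equations without drift, Tilli \cite{Tilli} has also replaced De Giorgi's iteration by a differential inequality.

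\medskip
The argument gives slightly more than is stated.
\begin{itemize}
\item The constants in Theorem \ref{Theorem_2} do not depend on $p$, and $\Om$ may be any bounded open set satisfying \eqref{Density}.
\item Condition \eqref{Morrey} is used only through $b\in L_{p'}(\Om)$ and $\int_{\Om\cap B_r(x)}|b|\le cr^{n-1}$.
\item The Laplacian may be replaced by $\Div(a\nabla\,\cdot\,)$ with a bounded uniformly elliptic matrix $a(x)$. This only changes the constant in Proposition \ref{Comparison}.
\end{itemize}

Section \ref{Auxiliary} contains the trace inequality, the truncation and the comparison inequality. Theorem \ref{Theorem_1} is proved in Section \ref{Higher} and Theorem \ref{Theorem_2} in Section \ref{Holder}. These two sections are independent of each other.

\medskip
Our notation is as follows. We write $B_r=B_r(0)$, $t_+=\max\{t,0\}$, and $(g)_B$ for the mean of $g$ over $B$. Oscillations are essential ones. Functions on $\Om$ are extended by zero to $\R^n$. Integrals without a domain are taken over $\R^n$, and $\|\cdot\|_s$ is the norm of $L_s(\R^n)$. The space $\Wo s(\Om)$, $s<\infty$, is the closure of $C_0^\infty(\Om)$ in $W^1_s(\Om)$. For any bounded open $\Om$ it contains all Lipschitz functions vanishing outside $\Om$, and all $z\in W^1_s(\Om)$ such that $0\le z\le w$ for some $w\in\Wo s(\Om)$. Its non-negative (bounded) elements are limits of non-negative (uniformly bounded) functions from $C_0^\infty(\Om)$.

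\section{Auxiliary results}\label{Auxiliary}

We need one geometric property of a bounded Lipschitz domain: there is $\dl\in(0,\frac12]$ such that
\begin{equation}\label{Density}
|B_r(y)\setminus\Om|\ge\dl\,|B_r|\qquad\text{for all }y\notin\Om,\ r>0.
\end{equation}
For $y\in\partial\Om$ this follows from the exterior cone condition if $r$ is small, is trivial if $|B_r|\ge2|\Om|$, and follows by monotonicity in between. For $y\notin\bar\Om$, either $B_{r/2}(y)$ misses $\Om$, or $B_r(y)$ contains a ball of radius $r/2$ centred on $\partial\Om$.

The first proposition converts \eqref{Morrey} into a trace inequality.

\begin{proposition}\label{Trace_prop}
If \eqref{Morrey} holds, then $b\in L_r(\Om)$ for $1\le r<2$ and
\begin{equation}\label{Trace}
\int_\Om|b||\varphi|\,dx\le K\int_\Om|\nabla\varphi|\,dx\qquad\text{for all }\varphi\in\Wo1(\Om),
\end{equation}
where $K=c(n)\|b\|_{L^{2,n-2}_w(\Om)}$.
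\end{proposition}

\begin{proof}
Put $\beta=\|b\|_{L^{2,n-2}_w(\Om)}$. Letting $R\uparrow\diam\Om$ in \eqref{Morrey}, we see that the restriction on $R$ can be dropped and that $b\in L_{2,w}(\Om)$, which gives the first claim. Integration of the distribution function yields $\int_A|b|\le2|A|^{1/2}\|b\|_{L_{2,w}(A)}$. Hence
$$
\int_{B_r(x)}|b|\,dy\le c\beta r^{n-1}\qquad\text{for all }x\in\Om,\ r>0.
$$

By Fatou's lemma it suffices to prove \eqref{Trace} for $\varphi\in C_0^\infty(\Om)$. By Sard's theorem the open set $E_t=\{|\varphi|>t\}$ has a smooth boundary for a.e.\ $t>0$. Fix such a $t$. For $x\in E_t$ the ratio $|E_t\cap B_r(x)|/|B_r|$ passes continuously from $1$ to $0$ as $r$ grows, so it equals $\frac12$ for some $r=r(x)$. These radii are bounded. The relative isoperimetric inequality in a ball \cite[\S5.6]{EG} gives $r^{n-1}\le c\,\mathcal H^{n-1}(\partial E_t\cap B_r(x))$ for $r=r(x)$. By Vitali's lemma there are disjoint balls $B_{r_i}(x_i)$ of this kind such that the balls $B_{5r_i}(x_i)$ cover $E_t$. Therefore
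$$
\int_{E_t}|b|\,dx\le c\beta\sum_ir_i^{n-1}\le c\beta\,\mathcal H^{n-1}(\partial E_t).
$$
Integrate over $t>0$ and use the coarea formula.
\end{proof}

Next we recall the Lipschitz truncation. For $u\in\Wo2(\Om)$ let $M(x)=\sup_{r>0}(|\nabla u|)_{B_r(x)}$ be the maximal function of the gradient. Then $|\nabla u|\le M$ a.e., and the Hardy--Littlewood weak type inequality \cite[Ch.~I, \S1]{Stein} states that
\begin{equation}\label{Weak_type}
|\{M>\la\}|\le\frac{c(n)}\la\int_{\{|\nabla u|>\la/2\}}|\nabla u|\,dx,\qquad\la>0.
\end{equation}

\begin{proposition}\label{Truncation}
Let $\Om$ be a bounded open set satisfying \eqref{Density}, $u\in\Wo2(\Om)$ and $\la>0$. There is a function $\psi$ on $\R^n$ with Lipschitz constant at most $c(n,\dl)\la$ such that $\psi=0$ outside $\Om$ and $\psi=u$ a.e.\ on $\{M\le\la\}$.
\end{proposition}

\begin{proof}
Let $G$ be the set of Lebesgue points $x\in\Om$ of $u$ with $M(x)\le\la$, and let $x\in G$. Summing the Poincar\'e inequalities on the balls $B_{2^{-j}r}(x)$, $j\ge0$, we get $(|u-u(x)|)_{B_r(x)}\le c\la r$ for all $r>0$. Take $y\ne x$ and $r=|x-y|$. Since $B_r(y)\subset B_{2r}(x)$,
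$$
(|u-u(x)|)_{B_r(y)}\le c\la r.
$$
If $y\in G$, then also $(|u-u(y)|)_{B_r(y)}\le c\la r$, and so $|u(x)-u(y)|\le c\la r$. If $y\notin\Om$, then $\dl|u(x)|\le c\la r$ by \eqref{Density}. Thus the restriction of $u$ to $G\cup(\R^n\setminus\Om)$ has Lipschitz constant at most $c(n,\dl)\la$. Let $\psi$ be its extension to $\R^n$ with the same constant.
\end{proof}

All our estimates of solutions are proved under the following hypothesis.
\begin{itemize}
\item[(H)] $\Om$ is a bounded open set satisfying \eqref{Density}; $2\le s<\infty$; $b\in L_{s'}(\Om)$ satisfies \eqref{Sign} and \eqref{Trace}; $f\in L_2(\Om)$; and $u\in\Wo s(\Om)$ satisfies \eqref{Identity}.
\end{itemize}
By Proposition \ref{Trace_prop}, the $p$-weak solutions in both theorems satisfy (H) with $s=p$. No constant below depends on $s$. Here is the comparison inequality.

\begin{proposition}\label{Comparison}
Assume {\rm(H)}. Let $z\in\Wo s(\Om)$ and $\la\ge0$ be such that
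\begin{equation}\label{Close}
|\nabla u-\nabla z|\le\la\qquad\text{a.e.\ on }A:=\{z\ne0\}.
\end{equation}
Then
\begin{equation}\label{Key}
\|\nabla z\|_2\le\|f\|_{L_2(A)}+(1+K)\,\la\,|A|^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
For $m>0$ put $T(t)=\max\{-m,\min\{t,m\}\}$, $\Phi(t)=\int_0^tT(\tau)\,d\tau$ and $\eta=T(z)$. As $\eta\in\Wo s(\Om)\cap L_\infty(\Om)$ and $b\cdot\nabla u\in L_1(\Om)$, we may use $\eta$ in \eqref{Identity}. As $0\le\Phi(z)\in\Wo s(\Om)$ and $b\in L_{s'}(\Om)$, we may use $\Phi(z)$ in \eqref{Sign}. With $\xi=\nabla u-\nabla z$ the identity \eqref{Identity} reads
$$
\int|\nabla\eta|^2\,dx+\int b\cdot\nabla\Phi(z)\,dx=\int_A(f-\xi)\cdot\nabla\eta\,dx-\int_A\eta\,b\cdot\xi\,dx,
$$
because $\eta$ and $\nabla\eta$ vanish a.e.\ outside $A$. The second term on the left is non-negative. By \eqref{Close} and \eqref{Trace} the right-hand side is at most $\int_A(|f|+(1+K)\la)|\nabla\eta|\,dx$. The Cauchy--Schwarz inequality gives \eqref{Key} with $\|\nabla\eta\|_2$ on the left. Let $m\to\infty$.
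\end{proof}

\section{Higher integrability of weak solutions}\label{Higher}

We first compare $u$ with its own Lipschitz truncation.

\begin{proposition}\label{Lp}
There are $p>2$ and $c>0$, depending only on $n$, $K$, $\dl$, such that {\rm(H)} and $f\in L_p(\Om)$ imply $\|\nabla u\|_p\le c\|f\|_p$.
\end{proposition}

\begin{proof}
Put $g=|\nabla u|$ and $E_\la=\{M>\la\}$, and take $\psi$ from Proposition \ref{Truncation}. The function $z=u-\psi\in\Wo s(\Om)$ vanishes a.e.\ outside $E_\la$, and $|\nabla u-\nabla z|\le c\la$ a.e.\ in $\R^n$. Hence \eqref{Key} gives
$$
\int_{E_\la}g^2\,dx\le c\int_{E_\la}|f|^2\,dx+c\la^2|E_\la|,\qquad\la>0.
$$
Let $2<p\le3$, $N>0$ and $h=\min\{M,N\}$. Multiply by $(p-2)\la^{p-3}$ and integrate over $0<\la<N$:
$$
\int g^2h^{p-2}\,dx\le c\int|f|^2h^{p-2}\,dx+c\,\frac{p-2}p\int h^p\,dx.
$$
On the other hand, \eqref{Weak_type} and $g\le M$ yield
$$
\int h^p\,dx=p\int_0^N\la^{p-1}|E_\la|\,d\la\le c\int g\,\min\{2g,N\}^{p-1}\,dx\le c\int g^2h^{p-2}\,dx<\infty.
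$$
Combining the two estimates and using H\"older's inequality, we obtain
$$
\|h\|_p^p\le c_0\|f\|_p^2\,\|h\|_p^{p-2}+c_0(p-2)\|h\|_p^p,
$$
where $c_0=c_0(n,K,\dl)\ge1$ does not depend on $p$ or $N$. For $p=2+\frac1{2c_0}$ this gives $\|h\|_p^2\le2c_0\|f\|_p^2$. It remains to let $N\to\infty$ and recall that $g\le M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_1}]
The difference $u$ of two $p$-weak solutions satisfies (H) with $f=0$. Taking $z=u$ and $\la=0$ in \eqref{Key}, we get $u=0$.

To prove existence, take $p$ from Proposition \ref{Lp}. Let $\omega_\ep\ge0$ be an even mollifier supported in $B_\ep$, and put
$$
b_\ep=\omega_\ep*b,\qquad\Om_\ep=\{x:\dist(x,\R^n\setminus\Om)>\ep\}.
$$
The set $\Om_\ep$ satisfies \eqref{Density} with the same $\dl$. Indeed, for $x\notin\Om_\ep$ there is $y\notin\Om$ with $|x-y|\le\ep$, and the translation by $x-y$ maps $B_r(y)\setminus\Om$ into $B_r(x)\setminus\Om_\ep$. The field $b_\ep$ satisfies \eqref{Sign} and \eqref{Trace} in $\Om_\ep$ with the same $K$. Indeed, if $\varphi\in C_0^\infty(\Om_\ep)$, then $\omega_\ep*|\varphi|\in C_0^\infty(\Om)$, so that
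$$
\int|b_\ep||\varphi|\,dx\le\int|b|\,(\omega_\ep*|\varphi|)\,dx\le K\|\nabla(\omega_\ep*|\varphi|)\|_1\le K\|\nabla\varphi\|_1,
$$
and $\int b_\ep\cdot\nabla\varphi\,dx=\int b\cdot\nabla(\omega_\ep*\varphi)\,dx\ge0$ if $\varphi\ge0$.

Since $b_\ep$ is bounded, the bilinear form in \eqref{Identity} with the drift $b_\ep$ is bounded on $\Wo2(\Om_\ep)$. It is coercive by \eqref{Sign}. The Lax--Milgram lemma provides a solution $u_\ep\in\Wo2(\Om_\ep)$, and Proposition \ref{Lp} with $s=2$ gives $\|\nabla u_\ep\|_p\le c\|f\|_p$ uniformly in $\ep$. Being compactly supported in $\Om$, the functions $u_\ep$ belong to $\Wo p(\Om)$, and they satisfy \eqref{Main_Estimate} by the Poincar\'e inequality. Along a sequence $\ep\to0$ they converge weakly in $\Wo p(\Om)$ to some $u$, which also satisfies \eqref{Main_Estimate}. Any $\eta\in C_0^\infty(\Om)$ is supported in $\Om_\ep$ for small $\ep$, and $b_\ep\to b$ in $L_{p'}(\Om)$. So \eqref{Identity} passes to the limit.
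\end{proof}

\section{H\"older continuity of weak solutions}\label{Holder}

Throughout this section (H) holds, $f\in L_q(\Om)$ with $q>n$, and $\ga=\frac1n-\frac1q$. In the two propositions the constants depend only on $n$, $q$, $K$, $\dl$. We begin by turning \eqref{Key} into a pointwise bound.

\begin{proposition}\label{Maximum}
If $0\le z\in\Wo s(\Om)$ satisfies \eqref{Close}, then
\begin{equation}\label{Sup}
\|z\|_\infty\le c\,\big(\|f\|_q+\la|A|^{1/q}\big)\,|A|^\ga.
\end{equation}
\end{proposition}

\begin{proof}
Denote the expression in parentheses by $F$. If $F=0$, then $z=0$ by \eqref{Key}, so let $F>0$. For $k\ge0$ put
$$
a(k)=|\{z>k\}|,\qquad y(k)=\int(z-k)_+\,dx=\int_k^\infty a(t)\,dt.
$$
The function $(z-k)_+$ also satisfies \eqref{Close}. The Sobolev imbedding $\Wo1\subset L_{n/(n-1)}$, H\"older's inequality and \eqref{Key} give
$$
y\le c\,a^{\frac1n}\|\nabla(z-k)_+\|_1\le c\,a^{\frac1n+\frac12}\|\nabla(z-k)_+\|_2\le c_1F\,a^{1+\ga}.
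$$
Since $y'=-a$, the function $Y=\big(y/(c_1F)\big)^{\ga/(1+\ga)}$ satisfies $Y'\le-\frac\ga{(1+\ga)c_1F}$ a.e.\ on the interval $[0,\esssup z)$, where it is positive and locally absolutely continuous. As $Y(0)\le|A|^\ga$, the length of this interval is at most $\frac{1+\ga}\ga\,c_1F|A|^\ga$.
\end{proof}

Apply this to the solutions $\pm u$ with $z=(\pm u)_+$ and $\la=0$. We obtain
\begin{equation}\label{Bounded}
\|u\|_\infty\le c\,|\Om|^\ga\,\|f\|_q.
\end{equation}
Now we compare $u$ with cones. Recall that $u=0$ outside $\Om$.

\begin{proposition}\label{Oscillation}
There are $\sigma\in(0,1)$ and $c>0$ such that
\begin{equation}\label{Osc}
\osc_{B_R(x_0)}u\le\sigma\osc_{B_{4R}(x_0)}u+c\,R^{1-\frac nq}\,\|f\|_q
\end{equation}
whenever {\rm(i)} $B_{4R}(x_0)\subset\Om$ or {\rm(ii)} $x_0\notin\Om$.
\end{proposition}

\begin{proof}
Passing to $u(x_0+Rx)$, $Rb(x_0+Rx)$ and $Rf(x_0+Rx)$ preserves (H), $K$ and $\dl$, and multiplies $\|f\|_q$ by $R^{1-n/q}$. So let $x_0=0$ and $R=1$. The case $\osc_{B_4}u=0$ is trivial. Otherwise we multiply $u$ and $f$ by a constant so that $\osc_{B_4}u=2$. Then $|u-k|\le1$ in $B_4$ for some $k\in\R$. Changing the signs of $u$, $f$ and $k$ if necessary, we may assume that
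\begin{equation}\label{Portion}
|B_2\cap\{u\le k\}|\ge\dl\,|B_2|.
\end{equation}
In case (i) this is possible because $\dl\le\frac12$. In case (ii) we choose the sign so that $k\ge0$, and \eqref{Portion} follows from \eqref{Density}.

Let $\ep=2^{-N}$, where the integer $N\ge2$ will be fixed at the end. If $\|f\|_q>\ep$, then \eqref{Osc} holds with $c=2/\ep$. So assume $\|f\|_q\le\ep$. The constants below do not depend on $N$.

Put $v=(k+1-u)_+$, so that $v=k+1-u\in[0,2]$ in $B_4$. For $0<t\le1$ and $\rho\in\{2,4\}$ define
$$
z_{t,\rho}=\Big(t\Big(1-\frac{|x|}\rho\Big)-v\Big)_+\in W^1_s(\R^n).
$$
This function vanishes outside $B_\rho$. It is majorized by $(1-|x|/4)_+$ and also by $(u-k)_+$. The first majorant belongs to $\Wo s(\Om)$ in case (i), and the second one in case (ii). Hence $z_{t,\rho}\in\Wo s(\Om)$. Where $z_{t,\rho}>0$ we have $|\nabla u-\nabla z_{t,\rho}|=t/\rho$, so \eqref{Close} holds with $\la=t$.

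\smallskip
\emph{Step 1: the set $E=B_2\cap\{v<\ep\}$ is small.} Let $1\le j\le N-1$ and $t=2^{1-j}$. On $B_2\cap\{v<2^{-j}\}$ we have $z_{t,4}>0$, and hence $|\nabla v|\le|\nabla z_{t,4}|+t$. As $\|f\|_{L_2(B_4)}\le c\ep\le ct$, the inequality \eqref{Key} gives
$$
\int_{B_2\cap\{v<2^{-j}\}}|\nabla v|^2\,dx\le c\,4^{-j}.
$$
Consider $w=-\log_2\min\{\max\{v,\ep\},\frac12\}$. By the last estimate, each of the $N-1$ layers $\{2^{-j-1}\le v<2^{-j}\}$ contributes at most $c$ to $\int_{B_2}|\nabla w|^2\,dx$, and $\nabla w=0$ a.e.\ outside these layers. Moreover, $w=N$ on $E$ and $w=1$ on the set in \eqref{Portion}. By the Poincar\'e inequality,
$$
(N-1)^2\,|E|\,\dl|B_2|\le\int_{B_2}\int_{B_2}|w(x)-w(y)|^2\,dx\,dy\le c\int_{B_2}|\nabla w|^2\,dx\le c\,(N-1).
$$
Thus $|E|\le c/(N-1)$.

\smallskip
\emph{Step 2: a lower bound for $v$ in $B_1$.} The function $z_{\ep,2}$ vanishes outside $E$. By \eqref{Sup} and Step 1,
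$$
\frac\ep2-v\le z_{\ep,2}\le c\,\ep\,|E|^\ga\le c_2\,\ep\,(N-1)^{-\ga}\qquad\text{a.e.\ in }B_1.
$$
Fix $N$ so that $c_2(N-1)^{-\ga}\le\frac14$. Then $\ep/4\le v\le2$ a.e.\ in $B_1$, and \eqref{Osc} holds with $\sigma=1-\ep/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_2}]
Fix $x_0\in\R^n$ and put $\phi(R)=\osc_{B_R(x_0)}u$. If $B_{4R}(x_0)\subset\Om$, we apply \eqref{Osc} directly. Otherwise we pick $y\in B_{4R}(x_0)\setminus\Om$ and apply it to the two middle balls in the chain
$$
B_R(x_0)\subset B_{5R}(y)\subset B_{20R}(y)\subset B_{24R}(x_0).
$$
In both cases $\phi(R)\le\sigma\phi(24R)+cR^{1-n/q}\|f\|_q$. Choose $0<\mu<1-\frac nq$ with $24^\mu\sigma<1$. Using the last inequality for $R\le1$ and \eqref{Bounded} for $R>1$, we get
$$
\phi(R)\le\sigma\phi(24R)+c\,R^\mu\|f\|_q\qquad\text{for all }R>0,
$$
where $c$ now depends also on $|\Om|$. Since $\phi$ is bounded, repeated substitution gives
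$$
\osc_{B_R(x_0)}u\le c\,R^\mu\|f\|_q\sum_{j=0}^\infty(24^\mu\sigma)^j\qquad\text{for all }x_0\in\R^n,\ R>0.
$$
Hence $u$ has a representative which is $\mu$-H\"older continuous on $\R^n$, with seminorm at most $c\|f\|_q$. Together with \eqref{Bounded} this proves \eqref{Holder_Estimate}.
\end{proof}

\end{document}
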